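\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Example}{\noindent{\bf Example}}
\newcommand{\Remarks}{\noindent{\bf Remarks}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\rad}{\operatorname{rad}}
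\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\taureg}{\tau\text{\rm -reg}}
\newcommand{\taumreg}{\tau^-\text{\rm -reg}}
\newcommand{\op}{{\rm op}}
\newcommand{\KQc}{\widehat{KQ}}

\begin{document}


\title[Monomial $E$-symmetric algebras]{Monomial $E$-symmetric algebras via $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski and Schr\"oer showed that three symmetry conditions on the
Auslander--Reiten translation each characterize the Jacobian algebras among the
monomial algebras.
We give a short and elementary proof of their theorem.
It uses no classification results, and one explicit $\tau$-rigid module takes the
place of their case analysis.
It also shows that a monomial algebra is Jacobian as soon as its $\tau$-rigid and
$\tau^-$-rigid modules coincide.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
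\tableofcontents

\parskip2mm


\section{Introduction and main result}\label{sec:1}

We fix an algebraically closed field $K$ and an algebra $A = KQ/I$, given by a finite
quiver $Q = (Q_0,Q_1,s,t)$ and an admissible ideal $I$.
Modules are finite-dimensional left modules, and $\md(A)$ is the category they form.
The algebra $A$ is \emph{monomial} if $I$ is generated by paths.

\subsection{$E$-invariants and $\tau$-rigid modules}
Write $\tau$ and $\tau^-$ for the Auslander--Reiten translations.
The \emph{$E$-invariants} of $M \in \md(A)$ are
$$
E(M) := \dim \Hom_A(M,\tau M)
\text{\quad and \quad}
E^-(M) := \dim \Hom_A(\tau^- M,M).
$$
Following \cite{BS26}, the algebra $A$ is \emph{$E$-symmetric} if they agree for every $M$.
The module $M$ is \emph{$\tau$-rigid} if $E(M) = 0$, and \emph{$\tau^-$-rigid} if $E^-(M)=0$.
Our proof is built around the following weak form of $E$-symmetry:
\begin{itemize}
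\item[(SR)]
An $A$-module is $\tau$-rigid if and only if it is $\tau^-$-rigid.
\end{itemize}

\subsection{$\tau$-regular modules and components}
Regard $M$ as a point of the variety $\md(A,\bd)$ of modules with dimension vector $\bd$,
and let $\cO_M \subseteq \md(A,\bd)$ be its isomorphism class.
Let $c(M)$ be the maximum of $\dim \cZ - \dim \cO_M$ over the irreducible components
$\cZ$ which contain $M$.
Then $M$ is \emph{$\tau$-regular} if $c(M) = E(M)$.
These modules form the subcategory $\taureg(A)$.
By $\irr^\tau(A)$ we denote the set of irreducible components, for all $\bd$, which have a
dense open subset of $\tau$-regular modules.
Using $E^-$ in place of $E$, one obtains $\taumreg(A)$ and $\irr^{\tau^-}(A)$.

\subsection{Jacobian algebras}
Let $\KQc$ be the completed path algebra and $\m$ its arrow ideal.
A \emph{hyperpotential} in the sense of Ladkani \cite{L14} is a family
$\tilde{W} = (W_a)_{a \in Q_1}$ of elements $W_a \in e_{s(a)} \KQc e_{t(a)}$ with
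\begin{equation}\label{eq:hyper}
\sum_{a \in Q_1} aW_a = \sum_{a \in Q_1} W_a a.
\end{equation}
Its \emph{Jacobian algebra} $\cP(Q,\tilde{W})$ is the quotient of $\KQc$ by the closure of
the ideal generated by the $W_a$.

\subsection{Main result}
The equivalence of (i)--(iv) in the next theorem is due to Bobi\'nski and Schr\"oer
\cite[Theorem~1.3]{BS26}.
The purpose of this article is to give a simpler proof, which passes through the
additional condition (v).

\begin{Thm}\label{thm:main}
For a monomial algebra $A = KQ/I$, these conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)]
$A$ is $E$-symmetric;
\item[(ii)]
$\taureg(A) = \taumreg(A)$;
\item[(iii)]
$\irr^\tau(A) = \irr^{\tau^-}(A)$;
\item[(iv)]
there is a hyperpotential $\tilde{W}$ with $A \cong \cP(Q,\tilde{W})$;
\item[(v)]
$A$ satisfies {\rm (SR)}.
\end{itemize}
\end{Thm}

\subsection{Comparison with the original proof}
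The substance of the theorem is the passage from (iii) to (iv).
In \cite{BS26} it has four stages.
\begin{itemize}\itemsep2mm
\item[(1)]
By \cite[Theorem~1.7]{BS25}, all quotients $A/AeA$ by idempotents are
$1$-Iwanaga-Gorenstein.
Lu and Zhu's classification \cite{LZ21} of such monomial algebras then arranges the
relations along cycles.
\item[(2)]
A study of cycle decompositions, in four claims, shows that these cycles visit no vertex
twice and bounds the length of their relations from below \cite[Theorem~4.3]{BS26}.
\item[(3)]
If the bound is not attained, three further claims exclude chords and loops.
The last of them needs the $g$-vectors of a string module
\cite[proof of Theorem~4.5]{BS26}.
\item[(4)]
What is left is a cyclic Nakayama algebra, for which the theorem was proved in
\cite[Proposition~1.10]{BS25}.
\end{itemize}

Our main point is Lemma~\ref{lem:closing}, which replaces (2), (3) and (4) at once.
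We never determine the shape of a cycle or of the full subquiver on its vertices.
We only need one vertex of this subquiver at which a single arrow ends, and such a vertex
exists because $\dim(A) < \infty$.
It gives rise to a $\tau$-rigid module with two summands, which cannot be $\tau^-$-rigid
unless the cycle closes up as a hyperpotential requires.

What we need from (1) is proved directly in Lemmas~\ref{lem:unique} and~\ref{lem:shift}.
We also include a proof of (iv) $\implies$ (i), which \cite{BS26} quotes from
\cite{DWZ10,GHLS26}.
Thus Theorem~\ref{thm:main} rests on just three classical facts about arbitrary
finite-dimensional algebras, namely Propositions~\ref{prop:AS}, \ref{prop:voigt}
and~\ref{prop:AR}.

\subsection{Conventions}
Paths are composed from right to left.
A path $p = a_m \cdots a_1$ has length $|p| = m$, \emph{first arrow} $a_1$ and
\emph{last arrow} $a_m$.
For $k \in Q_0$, we have the trivial path $e_k$, the projective module $P(k) := Ae_k$, and
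its simple top $S(k)$.
We write $D := \Hom_K(-,K)$.

\subsection{Organization of the article}
Section~\ref{sec:2} states the classical facts and draws their known consequences.
Section~\ref{sec:3} treats monomial algebras and completes the proof of
Theorem~\ref{thm:main}.


\section{Preliminaries and known results}\label{sec:2}

In this section $A$ need not be monomial.

\subsection{A criterion for $\tau$-rigidity}
Let $\Fac(M)$ and $\Sub(M)$ consist of the factor modules and the submodules,
respectively, of finite direct sums of copies of $M$.

\begin{Prop}[{Auslander--Smal{\o} \cite[Proposition~5.8]{AS81}}]\label{prop:AS}
A module $M$ is $\tau$-rigid if and only if $\Ext_A^1(M,N) = 0$ for all $N \in \Fac(M)$.
Dually, $M$ is $\tau^-$-rigid if and only if $\Ext_A^1(N,M) = 0$ for all $N \in \Sub(M)$.
\end{Prop}

\begin{Cor}\label{cor:reduction}
If $A$ satisfies {\rm (SR)}, then so do $A^\op$ and $A/AeA$ for each idempotent $e$.
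\end{Cor}

\begin{proof}
The duality $D$ interchanges $\tau$-rigid and $\tau^-$-rigid modules, which settles $A^\op$.
The subcategory $\md(A/AeA) = \{ M \mid eM = 0 \}$ of $\md(A)$ is closed under submodules,
factor modules and extensions.
So for its objects the criteria of Proposition~\ref{prop:AS} read the same over both algebras.
\end{proof}

\subsection{Open orbits}
We need one consequence of Voigt's Lemma.

\begin{Prop}[{\cite[Section~1]{G74}}]\label{prop:voigt}
If $M \in \md(A,\bd)$ and $\Ext_A^1(M,M) = 0$, then $\cO_M$ is open in $\md(A,\bd)$.
\end{Prop}

The following observation is also used in \cite{BS26}.

\begin{Cor}\label{cor:orbit}
If $\irr^\tau(A) = \irr^{\tau^-}(A)$, then $A$ satisfies {\rm (SR)}.
\end{Cor}

\begin{proof}
Let $M$ be $\tau$-rigid.
By Propositions~\ref{prop:AS} and~\ref{prop:voigt}, the orbit $\cO_M$ is open.
Its closure $\cZ$ is thus the only component containing $M$, and $c(M) = 0 = E(M)$.
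Hence $\cZ \in \irr^\tau(A) = \irr^{\tau^-}(A)$.
The $\tau^-$-regular modules are then dense in $\cZ$, so one of them lies in $\cO_M$.
This gives $E^-(M) = c(M) = 0$.
The converse is dual.
\end{proof}

\subsection{$E$-symmetry of Jacobian algebras}
For $M \in \md(A)$ and $k \in Q_0$, put $d_k := \dim e_kM$ and
\begin{align*}
g_k &:= \dim \Ext_A^1(M,S(k)) - \dim \Hom_A(M,S(k)),
\\
g_k^- &:= \dim \Ext_A^1(S(k),M) - \dim \Hom_A(S(k),M).
\end{align*}
The next formulas go back to Auslander and Reiten \cite{AR85}; see also
\cite[Proposition~2.4]{AIR14}.

\begin{Prop}\label{prop:AR}
We have
$$
E(M) = \dim \End_A(M) + \sum_{k} g_kd_k,
\qquad
E^-(M) = \dim \End_A(M) + \sum_{k} g_k^-d_k.
$$
\end{Prop}

The following result, and the idea of comparing the kernel and the cokernel of one linear
map $\gamma_k$, are due to Derksen--Weyman--Zelevinsky \cite[Sections~7 and~10]{DWZ10}.
The version for hyperpotentials is in \cite{GHLS26}.

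\begin{Prop}\label{prop:jacobian}
If $A \cong \cP(Q,\tilde{W})$ for a hyperpotential $\tilde{W}$, then $A$ is $E$-symmetric.
\end{Prop}

\begin{proof}
Since $\dim A/\rad^2(A) = |Q_0| + |Q_1| = \dim \KQc/\m^2$, all $W_a$ lie in $\m^2$.
We identify $A$-modules with the nilpotent representations of $Q$ annihilated by all $W_a$.

The element \eqref{eq:hyper} is a possibly infinite linear combination of cycles of length
at least three.
So it has a unique expression
$\sum_{t(a) = s(b)} aW_{ab}b$ with $W_{ab} \in e_{s(a)}\KQc e_{t(b)}$.
Comparing with the two sides of \eqref{eq:hyper}, we get
$$
W_a = \sum_{b} W_{ab}b
\text{\quad and \quad}
W_b = \sum_{a} aW_{ab}.
$$
For a module $M$ and a vertex $k$, the matrix $(W_{ab})$ defines a linear map
$$
\gamma_k\colon \bigoplus_{s(b) = k} e_{t(b)}M \longrightarrow \bigoplus_{t(a) = k} e_{s(a)}M.
$$
As a representation of $Q$, an extension of $S(k)$ by $M$ is obtained by adding to $M$ a
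basis vector $x$ at $k$ and choosing the vectors $v_b = bx \in e_{t(b)}M$ for $s(b) = k$.
For $t(a) = k$ we have $W_ax = \sum_b W_{ab}v_b$.
So the result is an $A$-module precisely when $(v_b)_b \in \Ker(\gamma_k)$.
The extension splits precisely when $(v_b)_b = (by)_b$ for some $y \in e_kM$.
We obtain an exact sequence
$$
0 \to \Hom_A(S(k),M) \to e_kM \to \Ker(\gamma_k) \to \Ext_A^1(S(k),M) \to 0,
$$
and hence $g_k^- = \dim \Ker(\gamma_k) - d_k$.
Passing to $DM$ and the opposite quiver replaces $\gamma_k$ by its transpose, so
$g_k = \dim \Coker(\gamma_k) - d_k$.
By Proposition~\ref{prop:AR},
$$
E(M) - E^-(M)
= \sum_k d_k \Bigl( \sum_{t(a) = k} d_{s(a)} - \sum_{s(b) = k} d_{t(b)} \Bigr).
$$
This is zero, since each arrow contributes the same amount to both double sums.
\end{proof}


\section{Monomial algebras satisfying (SR)}\label{sec:3}

\subsection{Paths and relations}
From now on $A$ is monomial.
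Let $R$ be the set of paths in $I$ which have no proper subpath in $I$.
By a \emph{relation} we always mean an element of $R$.
Relations have length at least two.
A path is non-zero in $A$ if and only if it contains no relation, and the non-zero paths
form a basis of $A$.
In particular, the left annihilator of a path is spanned by paths.

Let $a$ be an arrow and $y$ a non-zero path starting in $t(a)$.
Then $ya = 0$ if and only if $y = y'p$ with $pa \in R$, and by the minimality of relations
$p$ is determined by $y$.
So right multiplication by $a$ gives the familiar exact sequence (compare \cite{ZH91})
\begin{equation}\label{eq:syzygy}
0 \to \bigoplus_{p \,:\, pa \in R} Ap \to P(t(a)) \to Aa \to 0.
\end{equation}

\subsection{Shifting relations}
The conclusions of the next two lemmas are known for $1$-Iwanaga-Gorenstein monomial
algebras by Lu--Zhu \cite{LZ21}; see \cite[Theorem~4.1]{BS26}.
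We read them off from \eqref{eq:syzygy}.

\begin{Lem}\label{lem:unique}
Assume {\rm (SR)}, and let $a \in Q_1$.
\begin{itemize}\itemsep2mm
\item[(i)]
At most one relation has first arrow $a$, and at most one has last arrow $a$.
\item[(ii)]
If $pa \in R$, then $qp \in R$ for some path $q$ with $|q| \ge 1$.
If $ap \in R$, then $pq \in R$ for some path $q$ with $|q| \ge 1$.
\end{itemize}
\end{Lem}

\begin{proof}
As $A^\op$ also satisfies (SR), it suffices to prove the first half of each statement.
The module ${_A}A$ is $\tau$-rigid, hence $\tau^-$-rigid, and so $\Ext_A^1(Aa,A) = 0$ by
Proposition~\ref{prop:AS}.
Let $L$ be the left-hand term of \eqref{eq:syzygy}.
It follows that every homomorphism $L \to A$ is right multiplication by some
$x \in e_{t(a)}A$.

(i):
Suppose that $pa$ and $p'a$ are different relations.
The projection of $L$ onto $Ap$ yields an $x$ with $px = p$ and $p'x = 0$.
The coefficient of $e_{t(a)}$ in $x$ is $1$ by the first equation and $0$ by the second,
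which is absurd.

(ii):
By (i) we have $L = Ap$.
Write $p = ub$ with $b \in Q_1$.
The non-zero path $u$ is shorter than $p$, so $u \notin pA$.
Thus no homomorphism $Ap \to A$ sends $p$ to $u$.
In other words, there is a path $y$ with $yub = 0$ and $yu \ne 0$.
Then some initial part of the path $yub = yp$ is a relation.
It is longer than $p$, because $p \ne 0$.
\end{proof}

A \emph{relation sequence} of \emph{width} $r$ is a family $(a_l)_{l \in \Z}$ of arrows such
that $a_{l+r-1} \cdots a_{l+1}a_l \in R$ for all $l \in \Z$.
Under (SR), Lemma~\ref{lem:unique}(i) shows that any one term determines the width and the
neighbouring terms.
In particular,
\begin{equation}\label{eq:determined}
a_l = a_m \iff a_{l+1} = a_{m+1}.
\end{equation}

\begin{Lem}\label{lem:shift}
Assume {\rm (SR)}.
Then each relation $a_r \cdots a_1$ extends to a relation sequence of width $r$.
\end{Lem}

\begin{proof}
Let $pa \in R$ with $a \in Q_1$, and choose $qp \in R$ by Lemma~\ref{lem:unique}(ii).
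Starting from $qp$, apply the second half of that statement $|q|$ times.
Each step removes one arrow on the left and adds at least one on the right.
We arrive at a relation $pq'$ with $|q'| \ge |q|$.
It has the same last arrow as $pa$, so $q' = a$ and $|q| = 1$.

Thus for every relation $a_r \cdots a_1$ there is an arrow $a_{r+1}$ with
$a_{r+1} \cdots a_2 \in R$.
Dually, there is an arrow $a_0$ with $a_{r-1} \cdots a_0 \in R$.
Now iterate in both directions.
\end{proof}

\subsection{Closing up relation sequences}
We come to the key step.

\begin{Lem}\label{lem:closing}
Assume {\rm (SR)}, and let $(a_l)_{l \in \Z}$ be a relation sequence of width $r$.
Then $a_{l+r+1} = a_l$ for all $l$.
\end{Lem}

\begin{proof}
Deleting the vertices which the sequence does not visit replaces $A$ by a monomial algebra
$A/AeA$, for which $(a_l)$ is still a relation sequence.
By Corollary~\ref{cor:reduction}, we may therefore assume that every vertex is of the form
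$t(a_l)$.

There is a vertex $k$ at which only one arrow ends.
Otherwise, using Lemma~\ref{lem:unique}(i), we could successively choose arrows
$b_1,b_2,\ldots$ with $t(b_{m+1}) = s(b_m)$ such that no relation has the form
$b_mb_{m+1}q$ with $|q| \ge 0$.
All paths $b_1b_2 \cdots b_m$ would be non-zero, whereas $\dim(A) < \infty$.

After shifting the indices, the arrow ending at $k$ is $a_r$.
Put
$$
i := s(a_r), \qquad j := s(a_0), \qquad p := a_{r-1} \cdots a_1.
$$
If $j = k$, then $a_{-1} = a_r$.
If $i = k$, then $a_{r-1} = a_r$.
In both cases the lemma follows from \eqref{eq:determined}, the sequence being constant in
the second case.
So suppose that $i \ne k$ and $j \ne k$.
We contradict (SR) by showing that
$$
M := Ap \oplus P(j)
$$
is $\tau$-rigid but not $\tau^-$-rigid.

Right multiplication by $p$ and by $a_0$ gives exact sequences
\begin{gather}
0 \to Aa_r \to P(i) \to Ap \to 0, \label{eq:first}
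\\
0 \to Ap \to P(t(a_0)) \to Aa_0 \to 0. \label{eq:second}
\end{gather}
Indeed, \eqref{eq:second} is \eqref{eq:syzygy}, in view of Lemma~\ref{lem:unique}(i).
For \eqref{eq:first}, note that $a_rp = 0$.
Conversely, let $y$ be a non-zero path starting in $i$ with $yp = 0$.
Then $yp$ contains a relation which begins at an arrow $a_l$ of $p$, where $1 \le l \le r-1$.
By Lemma~\ref{lem:unique}(i) this relation is $a_{l+r-1} \cdots a_l$.
So the first arrow of $y$ is $a_r$.

Let $N \in \Fac(M)$.
Then $N$ is generated by $e_iN + e_jN$.
Since $i,j \ne k$ and $a_r$ is the only arrow ending at $k$, we get $e_kN = a_rN$.
Hence each homomorphism $Aa_r \to N$ sends $a_r$ to $a_rx$ for some $x \in e_iN$, and so it
extends to $P(i)$.
By \eqref{eq:first} we have $\Ext_A^1(M,N) = \Ext_A^1(Ap,N) = 0$.
Thus $M$ is $\tau$-rigid by Proposition~\ref{prop:AS}.

On the other hand, \eqref{eq:second} does not split, since its middle term is indecomposable
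and its end terms are non-zero.
So $\Ext_A^1(Aa_0,M) \ne 0$, while $Aa_0 \subseteq P(j) \subseteq M$.
By Proposition~\ref{prop:AS}, the module $M$ is not $\tau^-$-rigid.
\end{proof}

\Example:
Let $Q$ have vertex set $\Z/n\Z$, where $n \ge 2$, and arrows $a_l\colon l \to l+1$.
Let $R$ consist of all paths of length $r \ge 2$, and suppose that $n$ does not divide $r+1$.
The module in the proof is $M = S(r) \oplus P(0)$.
Now take $r = n$, and add a loop $h$ at $0$ and a relation $h^m$ with $m \ge 2$.
The vertex $k = 1$ still receives only one arrow, and the construction gives
$M = P(0)/Aa_0 \oplus P(0)$.
These are the two final cases in the proof of \cite[Theorem~4.5]{BS26}, where they are
treated separately.
For $n = r = 2$ and no loop, $M$ occurs as an example in \cite[Section~1.4]{BS26}.

\subsection{Proof of Theorem~\ref{thm:main}}
The implications (i) $\implies$ (ii) $\implies$ (iii) hold by definition.
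Corollary~\ref{cor:orbit} gives (iii) $\implies$ (v), and Proposition~\ref{prop:jacobian}
gives (iv) $\implies$ (i).

(v) $\implies$ (iv):
Let $\rho = a_r \cdots a_1 \in R$.
By Lemmas~\ref{lem:shift} and~\ref{lem:unique}(i), it extends to a unique relation sequence
$(a_l)$.
Define
$$
\sigma(\rho) := a_{r+1} \cdots a_2
\text{\quad and \quad}
\rho^* := a_0.
$$
Then $\sigma$ is a permutation of $R$, whose inverse is the shift in the other direction,
and $\sigma(\rho)^* = a_1$.
The map $\rho \mapsto \rho^*$ is injective, since $a_0$ determines the sequence and its width.
By Lemma~\ref{lem:closing} we have $\rho^* = a_{r+1}$.
So $\rho$ is a path from $t(\rho^*)$ to $s(\rho^*)$, and
$$
\rho^*\rho = a_{r+1}a_r \cdots a_1 = \sigma(\rho)\,\sigma(\rho)^*.
$$
Set $W_{\rho^*} := \rho$ for $\rho \in R$, and $W_a := 0$ for all other arrows $a$.
Summing the displayed equation over $\rho \in R$ gives \eqref{eq:hyper}.
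Thus $\tilde{W} = (W_a)_a$ is a hyperpotential whose non-zero members are the relations.
Every sufficiently long path contains a relation, so completion has no effect and
$\cP(Q,\tilde{W}) \cong KQ/I = A$.
\qed

\subsection{Related results}
Two devices in the proof of Lemma~\ref{lem:closing} are borrowed from \cite{BS25,BS26}:
restricting to the vertices of a cycle, and excluding a configuration by producing non-zero
paths of unbounded length.
The passage from cycles of relations to a hyperpotential already appears in
\cite{L14,GE21,BS26}.
Garc{\'i}a Elsener \cite{GE21} uses it to show that $1$-Iwanaga-Gorenstein, stably
$3$-Calabi-Yau monomial algebras are Jacobian.

Xie--Zan--Zhang \cite{XZZ19} study a variant of (SR) for $\tau$-tilting modules and show that
it forces the algebra to be $1$-Iwanaga-Gorenstein.

Bobi\'nski--Hartung--Schr\"oer \cite{BHS26} characterize arbitrary $E$-symmetric algebras as
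generalized Jacobian algebras.
Their argument uses the equality $E(M) = E^-(M)$ for modules which need not be
$\tau$-regular, so it does not apply under (ii) or (iii) alone.
They also exhibit $E$-symmetric algebras which are not Jacobian.
Hence Theorem~\ref{thm:main} does not extend to all finite-dimensional algebras.


\end{document}
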